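# Products of two finite cyclic groups, regular dessins on complete bipartite graphs, and skew morphisms of cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, without repetition, all triples $(G,a,b)$ in which $G=\langle a\rangle\langle b\rangle$ is a finite group. This classifies the regular dessins on all complete bipartite graphs and multigraphs, and gives an explicit formula for their number on $K_{m,n}$ for all $m,n$. It also gives the classification and enumeration of the skew morphisms of every finite cyclic group.

## 1. Introduction

A *bicyclic triple* $(G,a,b)$ is a finite group $G=AB$ with $A=\langle a\rangle$ and $B=\langle b\rangle$. It is *exact* if $A\cap B=1$. Isomorphisms of triples preserve both generators. Two classification problems reduce to that of bicyclic triples.

**Embeddings.** A *regular dessin* is a cellular embedding of a connected 2-coloured bipartite graph in a closed oriented surface whose colour- and orientation-preserving automorphisms are transitive on edges. Regular dessins on $K_{m,n}$ correspond bijectively to exact triples with $|a|=m$ and $|b|=n$ [8]. The edges are the elements of $G$, and the vertices are the cosets of $A$ and $B$. Arbitrary triples give the regular dessins on complete bipartite multigraphs, with edge multiplicity $|A\cap B|$.

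**Skew morphisms.** A *skew morphism* of $\mathbb Z/m$ is a permutation $\varphi$ fixing $0$ such that $\varphi(i+j)=\varphi(i)+\varphi^{\pi(i)}(j)$ for some integer-valued function $\pi$ [13]. Skew morphisms of $\mathbb Z/m$ correspond bijectively to exact triples with $|a|=m$ and $B$ core-free, by the rule $ba^iB=a^{\varphi(i)}B$ [4, 17].

### Previous results

Kwak and Kwon [18] classified the nonorientable regular embeddings of $K_{n,n}$, using a signed version of the skew morphism identity. Jones [15] classified the orientably regular embeddings of $K_{n,n}$. These are the exact triples that admit an automorphism interchanging $a$ and $b$.

Without that symmetry, exact triples have been classified when $m,n$ are powers of one prime. This is due to Hu, Nedela and Wang [11] for odd primes, to Cai and Hu for metacyclic 2-groups (see [9, §1]), and recently to Hu [9] for nonmetacyclic 2-groups, building on Janko [14]; see also [21]. Fan and Li [7] determined when $K_{m,n}$ has a unique regular dessin. For multigraphs, Wu and Fan [19] treated circular dessins whose group is a metacyclic 2-group.

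Skew morphisms of $\mathbb Z/m$ have been classified when $m$ is a product of two primes or an odd prime power [16, 17], and when $m$ is an odd squarefree number times a divisor of $16$ [1, 3, 10]. There are results for cyclic 2-groups [6, 20] and a recursive characterisation [2]. The general problem goes back to Kovács and Nedela [16] and is recorded as open in [1, 20].

### New results

For a prime $p$, a *$p$-datum* $(P,a,b,\xi,\eta)$ consists of a bicyclic triple of $p$-power order and commuting automorphisms $\xi,\eta$ of orders dividing $p-1$, with $a^\xi=a$ and $b^\eta=b$. It has four invariants.

* The determinants of $\xi,\eta$ on $P/\Phi(P)$ are $\lambda,\mu\in\mathbb F_p^\times$.
* In $\bar P=P/P'[P,\xi][P,\eta]$, the image of $B$ has index $I$ and the image of $A$ has index $J$.

For a family $(\lambda_p,\mu_p)$ indexed by primes, put
$$S=\operatorname{lcm}_p\operatorname{ord}\lambda_p,\qquad T=\operatorname{lcm}_p\operatorname{ord}\mu_p .$$
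We write $m_p,n_p,S_p,T_p$ for $p$-parts.

**Theorem A.** *Bicyclic triples correspond bijectively, up to isomorphism, to families consisting of one $p$-datum for each prime $p$, almost all trivial, whose invariants satisfy $S_p\mid I_p$ and $T_p\mid J_p$ for every $p$. The $p$-data and their invariants are listed without repetition, by numerical parameters, in Propositions 3.1, 4.1 and 5.1.*

The enumeration uses local factors $W_p$ and $X_p$. **In their definition, $m,n,S,T$ stand for their $p$-parts.** Let $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. Let $\mathbf 1(\cdot)$ denote an indicator, and put
$$m'=\Big\lceil \frac m{\max(\mathbf p,S)}\Big\rceil,\qquad n'=\Big\lceil \frac n{\max(\mathbf p,T)}\Big\rceil,\qquad \Delta(x,y)=\frac p{p+1}\max(0,y^2-x^2),$$
$$W^\circ=\min(m',n)\min(m,n'),\qquad X^\circ=\min(T,m')+\frac{\Delta(T,m')}{\max(p,T)} .$$
For odd $p$ the factors are as follows.

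| case | $W_p$ | $X_p$ |
|---|---|---|
| $\lambda_p=\mu_p=1$ | $W^\circ$ | $X^\circ$ |
| $\lambda_p\ne1,\ \mu_p=1$ | $\mathbf 1(T=1)\min(m,n/p)\min(m/S,n)$ | $\mathbf 1(T=1)\,\Delta(1,m/S)/p$ |
| $\lambda_p=1,\ \mu_p\ne1$ | $\mathbf 1(S=1)\min(m/p,n)\min(m,n/T)$ | $\mathbf 1(S=1)\big(\min(T,m/p)+\Delta(T,m/p)/T\big)$ |
| $\lambda_p\ne1,\ \mu_p\ne1$ | $\mathbf 1(S=T=1)$ | $0$ |

For $p=2$ put $\delta=\mathbf 1(m\ge4,\,S\le2)$, $\varepsilon=\mathbf 1(n\ge4,\,T\le2)$ and $T'=\max(2,T)$. Define
$$W_2=\begin{cases}1&\text{if }\min(m,n)=1,\\ (1+\delta+\varepsilon)W^\circ+\delta\varepsilon E(m,n)&\text{otherwise,}\end{cases}$$
$$X_2=X^\circ+\delta\Big(\min(T',m/4)+\frac{\Delta(T',m/4)}{\max(4,T)}+\mathbf 1(T\le2)\frac{\Delta(2,m/2)}4\Big).$$
Here $E$ is symmetric, with the following values for $4\le m\le n$.

| | $m=4$ | $m=8$ | $m\ge16$ |
|---|---|---|---|
| $n=m$ | $1$ | $16$ | $m^2/4+16$ |
| $n>m$ | $4$ | $24$ | $3m^2/8+16$ |

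**Theorem B.** *For all positive integers $m,n$, the number of regular dessins on $K_{m,n}$ is*
$$\sum_{(\lambda_p,\mu_p)_{p\mid mn}}\ \prod_{p\mid mn}W_p .$$
*The sum is over the families with $S\mid m$ and $T\mid n$ in which $\lambda_p=1$ for $p\nmid n$ and $\mu_p=1$ for $p\nmid m$.*

**Theorem C.** *For every positive integer $m$, the skew morphisms of $\mathbb Z/m$ correspond bijectively to the families in Theorem A that are exact, have $|a|=m$, and satisfy the conditions of Proposition 7.1. Their number is*
$$\sum_{(\lambda_p,\mu_p)_{p\mid m}}\ \prod_{p\mid m}X_p ,$$
*summed over the families with $S\mid m$. This number is at most $m^2$.*

For example, when $m=18$ the choices $(\lambda_3,\mu_3)=(1,1),(1,-1),(-1,1),(-1,-1)$ give $3+7+20+0=30$. For $m=2^e\ge8$ the formula gives $(7\cdot4^{e-2}+8)/6$, so the exponent in the bound is optimal. For odd $m=p^e$ it gives $(p-1)(p^{2e-1}-p^{2e-2}+2)/(p+1)$, the formula of [17].

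Our use of a Sylow tower follows Jones's treatment of the symmetric case [15]. Sections 3 and 4 treat all triples of prime-power order, exact or not, and do not use the earlier classifications. They recover the known exact case; in particular, the numbers $E(m,n)$ were first obtained in [9]. Throughout we classify groups together with their two generators, as both applications require.

## 2. Preliminaries

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Besides standard facts on coprime action, we use the following.

* **(F1)** A finite product $AB$ of two cyclic groups is metabelian (Itô) and supersoluble (Huppert). For each set $\pi$ of primes, $A_\pi B_\pi$ is a Hall $\pi$-subgroup [12, VI.4.4, VI.4.6, VI.10.1].
* **(F2)** If a finite 2-group $H=\langle x,y\rangle$ is *powerful*, meaning $H'\le H^4$, then $H=\langle x\rangle\langle y\rangle$ and its exponent is $\max(|x|,|y|)$ [5, 2.7, 2.8].
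* **(F3)** Suppose $\theta\in\operatorname{Aut}N$ fixes $g\in N$ and $\theta^\ell$ is conjugation by $g$. Then there is a unique extension $\langle N,t\rangle$ of order $\ell|N|$ in which $t^\ell=g$ and $t$ induces $\theta$.

Put $[j]_s=1+s+\dots+s^{j-1}$. Let $\mathbb Z_p$ be the $p$-adic integers, and write $x\sim y$ if $x,y$ have the same valuation. For $s\in1+p\mathbb Z_p$, the function $[j]_s$ extends continuously to $j\in\mathbb Z_p$. The lifting-the-exponent lemma gives
$$[j]_s\sim j\ \text{ if } s\equiv1\ (\mathrm{mod}\ \mathbf p),\qquad [j]_s\sim(1+s)j/2\ \text{ if } p=2 \text{ and } 2\mid j. \tag{1}$$
In the first case $j\mapsto[j]_s$ is an isometry, and hence a bijection, of $\mathbb Z_p$.

Let $(G,a,b)$ be a bicyclic triple of $p$-power order. Its *lattice* is
$$\Lambda=\{(i,j)\in\mathbb Z^2:a^ib^j=1\}.$$
The map $(i,j)\mapsto a^ib^j$ induces a bijection $\mathbb Z^2/\Lambda\to G$. The coordinate projections of $\Lambda$ are $m\mathbb Z$ and $n\mathbb Z$, where $m=|G:B|$ and $n=|G:A|$. The elements $a^m,b^n$ lie in $A\cap B$ and are therefore central. The triple is exact if and only if $\Lambda=m\mathbb Z\times n\mathbb Z$.

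If $\min(m,n)=1$, then $G=\mathbb Z^2/\Lambda$ is cyclic. Thus the *cyclic triples* correspond to the lattices of $p$-power index with $\min(m,n)=1$.

Otherwise $a,b$ form a basis modulo $\Phi(G)$. Hence $\Lambda\le p\mathbb Z^2$ and $\Phi(G)=\langle a^p\rangle\langle b^p\rangle$; the latter also holds for cyclic triples. We can write
$$c:=[b,a]=a^{-u}b^v \tag{2}$$
with $u,v$ positive multiples of $p$. This relation is symmetric under $(a,u)\leftrightarrow(b,v)$.

Call the pair $(u,v)$ *ordinary* unless $p=2$ and $u\equiv v\equiv2\pmod 4$. A noncyclic triple is *ordinary* if (2) holds for some ordinary pair, and *exceptional* otherwise. So it is exceptional precisely when $p=2$, $\Lambda\le4\mathbb Z^2$ and $u\equiv v\equiv2\pmod4$.

The group $D=G'$ is abelian. We use additive notation for calculations inside it. Let $\alpha,\beta$ be the commuting automorphisms of $D$ induced by $a,b$, and put $R=\mathbb Z[\alpha,\beta]\subseteq\operatorname{End}D$. As $D$ is the normal closure of $c$, the map $\rho\mapsto\rho c$ is a bijection $R\to D$. The ideal $\mathfrak m=(p,\alpha-1,\beta-1)$ is nilpotent. Commutator expansion gives
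$$[b,a^j]=[j]_\alpha c,\qquad [b^j,a]=[j]_\beta c. \tag{3}$$
By (2), $[c,a]=[b^v,a]$. Together with the symmetric identity, this gives
$$\alpha-1=[v]_\beta,\qquad \beta-1=[u]_\alpha. \tag{4}$$

## 3. Ordinary triples

An ordinary triple is determined by $\Lambda$ and the class of $(-u,v)$ modulo $\Lambda$, as follows.

**Proposition 3.1.** *Let $\Lambda\le p\mathbb Z^2$ have $p$-power index and projections $m\mathbb Z,n\mathbb Z$. Let $(u,v)$ be an ordinary pair, and let $Q$ be the order of $(-u,v)$ in $\mathbb Z^2/\Lambda$. A triple with lattice $\Lambda$ satisfying (2) exists if and only if, in $\mathbb Z_p$,*
$$Q\mid m(1+v/2),\qquad Q\mid n(1+u/2). \tag{5}$$
*It is then unique and has the following properties.*

1. *$G'=\langle c\rangle$ has order $Q$.*
2. *$|G:BG'|=\gcd(m,u)$ and $|G:AG'|=\gcd(n,v)$.*
3. *If $p\mid j$ or $\mathbf p\mid u$, then $b^j$ is central if and only if $Q\mid j(1+u/2)$. The symmetric statement holds for $a^j$.*

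*Proof.* By symmetry assume that $k=u/v\in\mathbb Z_p$. If $p=2$ and $v\equiv2\pmod4$, then $k$ is even. So in all cases $\mathbf p\mid u$ and $p\mid k\binom v2$.

*A $p$-adic model.* The map $F(r)=1+[v]_{r^k}$ preserves $1+p\mathbb Z_p$. If $r\equiv r'\pmod{p^i}$ in this set, then
$$F(r)-F(r')\equiv k\tbinom v2(r-r')\equiv0\pmod{p^{i+1}}.$$
Thus $F$ is a contraction. Let $r$ be its unique fixed point and put $s=r^k$.

If $\mathbf p\mid v$, then $r\equiv s\equiv1\pmod{\mathbf p}$ by (1). Otherwise $p=2$ and $k$ is even, so $2(r+1)\mid s-1$. In that case $s\equiv1\pmod4$ and
$$r+1=2+[v]_s\equiv2+v\pmod{2(r+1)},$$
whence $r+1\sim v+2$. In both cases (1) gives
$$[j]_s\sim j(1+u/2)\ \text{ for all } j,\qquad [j]_r\sim j(1+v/2)\ \text{ if } p\mid j \text{ or } \mathbf p\mid v. \tag{6}$$

Let $\Gamma=\{a^iz^j:i,j\in\mathbb Z_p\}$ be the semidirect product with $z^a=z^r$, and put $b=a^kz$. Then $b^j=a^{kj}z^{[j]_s}$, so every element of $\Gamma$ is uniquely $a^ib^j$ with $i,j\in\mathbb Z_p$. Moreover
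$$c=[b,a]=z^{r-1}=z^{[v]_s}=a^{-u}b^v,\qquad a^{-uj}b^{vj}=c^{[j]_{s^v}}. \tag{7}$$
Also $[b,a^j]=c^{[j]_r}$ and $[b^j,a]=c^{[j]_s}$. Define the subset $N=\{a^ib^j:(i,j)\in\mathbb Z_p\Lambda\}$.

*Existence.* Assume (5). By (7), the closed normal subgroup $C$ generated by $c^Q$ is $\{a^{-uj}b^{vj}:j\in Q\mathbb Z_p\}$. By (6), $a^m$ and $b^n$ are central modulo $C$. Hence $NC/C$ is a central subgroup of $\Gamma/C$.

If $a^ib^j\equiv a^{i'}b^{j'}\pmod C$, then $a^{i-i'}b^{j-j'}\in C$, so $(i-i',j-j')\in\mathbb Z_p\Lambda$. Therefore $NC=N$. Thus $N$ is a normal subgroup, and $\Gamma/N$ is the required triple.

*Uniqueness and necessity.* Let $(G,a,b)$ have lattice $\Lambda$ and satisfy (2). Modulo $pR+\mathfrak m^2$, equations (4) read
$$\alpha-1\equiv\tbinom v2(\beta-1),\qquad \beta-1\equiv\tbinom u2(\alpha-1)\equiv0 .$$
Hence $\mathfrak m=pR$. So $R=\mathbb Z+pR$ is additively generated by $1$, and $G'=\langle c\rangle$.

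Put $z=a^{-k}b$. Modulo $\langle c^p\rangle$ the element $c$ is central, and
$$b^v=(a^kz)^v\equiv a^uz^vc^{k\binom v2}\equiv a^uz^v .$$
Thus $z^v$ generates $G'$, and $\langle z\rangle$ is normal. Write $z^a=z^{r'}$ with $r'\equiv1\pmod p$. Relation (2) says that $r'\equiv F(r')\pmod{|z|}$. Iterating $F$ gives $r'\equiv r\pmod{|z|}$.

So $G$ is a quotient of $\Gamma$. The kernel is $N$, because $G$ has lattice $\Lambda$. This proves uniqueness. By (7), $G'=\{a^{-uj}b^{vj}\}$ has order $Q$, which gives properties 1 and 2. Property 3 follows from (6). Since $a^m$ and $b^n$ are central, it implies (5). ∎

## 4. Exceptional triples

An *exceptional parameter set* consists of the following.

* Powers of two $\ell\ge4$, $g\ge1$, $h\ge2$, an integer $0\le j<g$, and an odd integer $0<k<\ell/2$. Let $D$ be the abelian group $\langle w,c\mid gw=0,\ hc=jw\rangle$, and let $D_0=\langle w,2c\rangle$, a subgroup of index 2.
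* An element $z\in D_0$ with $2z=0$.
* An element $e\in D_0$ with $he=0$ and $D=\langle c,e\rangle$, such that the endomorphism $\alpha:w\mapsto w,\ c\mapsto c+e$ satisfies
$$[\ell]_\alpha c=2w. \tag{8}$$

**Proposition 4.1.** *Exceptional triples correspond bijectively to exceptional parameter sets. The group has order $2\ell gh$ and is obtained by adjoining $a,t$ to $D$, with*
$$a^\ell=w,\qquad [c,a]=e,\qquad t^2=z,\qquad [t,a]=c,\qquad b=a^kt. \tag{9}$$
*Its Frattini subgroup is powerful, and $|G:AG'|=|G:BG'|=2$.*

*Proof.* The relations imply $a^t=ac^{-1}$ and $c^t=c^{-1}[z,a]$. So they define a group of order at most $2\ell|D|$.

*From a triple to parameters.* Let $(G,a,b)$ be exceptional, and put
$$H=\Phi(G)=\langle a^2\rangle\langle b^2\rangle,\qquad K=\Phi(H)=\langle a^4\rangle\langle b^4\rangle,\qquad M=AH=\langle a\rangle\langle b^2\rangle .$$
Since $\Lambda\le4\mathbb Z^2$, we have $H/K\cong C_2^2$. The subgroup $\Phi(M)=\langle a^2\rangle K$ is normal in $G$, so $a^2$ is central modulo $K$. Likewise $b^2$ is central modulo $K$. Hence $c\equiv a^2b^2$ is a central involution modulo $K$. For $D=G'$, it follows that $D\cap K=\mathfrak mc$ has index 2 in $D$, and that $a^2\notin DK$.

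Since $[b^2,a]=(1+\beta)c\in K$, the triple $(M,a,b^2)$ is ordinary. By Proposition 3.1, $M'=\langle(1+\beta)c\rangle$ is cyclic, and it is normal in $G$. By (4),
$$\alpha-1=(1+\beta)[v/2]_{\beta^2},$$
and the last factor is a unit of $R$. So $e=(\alpha-1)c$ also generates $M'$. The elements $\alpha,\beta$ act on this cyclic group as odd integers, so
$$\mathfrak me\subseteq\langle2e\rangle. \tag{10}$$
In particular,
$$[b^2,a^2]=(1+\alpha)(1+\beta)c\in\langle2e\rangle\le\Phi(K)=\langle a^8\rangle\langle b^8\rangle\le H^4 .$$
Thus $H$ is powerful, and $H=\langle a^2\rangle\langle c\rangle$ by (F2). Hence $AD=M$ has index 2 in $G$. By symmetry so does $BD$.

Put $\ell=|M:D|$ and $w=a^\ell$. Then $A\cap D=\langle w\rangle$ and $D=\langle w,c\rangle$. Since $a^2\notin D$, we have $4\mid\ell$. Consequently $D_0=\langle w,2c\rangle$ equals $D\cap K$. Define $g=|w|$, $h=|D:\langle w\rangle|$, and $j$ by $hc=jw$. Then $e\in D_0$ and $he=0$. By (4), $R=\mathbb Z[\alpha]$, so $D=\langle c\rangle+Re=\langle c,e\rangle$.

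By (2), there is a unique odd $k$ with $0<k<\ell/2$ and $b^2\equiv a^{2k}\pmod D$. Put $t=a^{-k}b$ and $z=t^2\in D$. Then $[t,a]=c$, and $z\equiv a^2b^2c\equiv1\pmod K$. Thus $z=\rho c$ with $\rho\in\mathfrak m$.

Let $\tau\in R$ be induced by $t$. From $(1+\tau)c=[t^2,a]=(\alpha-1)z$ we get
$$\tau=-1+\rho(\alpha-1). \tag{11}$$
Since $\tau z=z$, we have $(2-\rho(\alpha-1))z=0$. By (10), $\rho(\alpha-1)\in2\mathfrak m$. So the coefficient of $z$ is twice a unit, and $2z=0$. Finally,
$$-w=\tau w=(ac^{-1})^\ell=w-[\ell]_\alpha c,$$
which is (8). The triple has therefore determined a parameter set. Since $|G|=2\ell|D|$, the parameters determine the triple through (9).

*From parameters to a triple.* Applying $\alpha-1$ to (8) gives $\alpha^\ell=1$. By (F3) there is a group $M=\langle D,a\rangle$ in which $a^\ell=w$ and $a$ induces $\alpha$.

As $D=\mathbb Z[\alpha]c$, we can write $z=\rho c$ with $\rho\in\mathbb Z[\alpha]$, and then $2\rho=0$. Define $\tau$ by (11). The endomorphism $\rho(\alpha-1)$ maps $D$ into $D_0$ and kills $D_0$. So $\tau^2=1$, and $\tau=-1$ on $D_0$.

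By (8), the assignment $a\mapsto ac^{-1}$, $d\mapsto\tau d$ for $d\in D$ defines an automorphism $\theta$ of $M$. It fixes $z$. Its square fixes $D$ and sends $a$ to $a[z,a]^{-1}=a^z$. So (F3) gives a group $G=\langle M,t\rangle$ of order $2\ell|D|$ satisfying (9). We have $[b,a]=c$, $G'=D$, and
$$b^2=a^kz(ac^{-1})^k\in a^{2k}cD_0 .$$

Put $H=\langle a^2\rangle D=\langle a^2,c\rangle$. Then $G/H\cong C_2^2$ has basis $a,b$. The cyclic group $\langle e\rangle=(\alpha-1)D$ is $\alpha$-invariant, so
$$H'=(\alpha+1)\langle e\rangle\le\langle2e\rangle\le2D_0\le H^4 .$$
Thus $H$ is powerful. The subgroup $K=\langle a^4\rangle D_0$ contains $H'$ and has quotient $C_2^2$, so $K=\Phi(H)$.

Since $b^2\equiv a^2c\pmod K$, the elements $a^2,b^2$ form a basis of $H/K$. By (F2), $H=\langle a^2\rangle\langle b^2\rangle$, and hence $G=AHB=AB$. The two bases show that $\Lambda\le4\mathbb Z^2$ and $u\equiv v\equiv2\pmod4$. So the triple is exceptional, and the first half of the proof recovers the given parameters from it. ∎

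**Corollary 4.2.** *The exact exceptional triples with $|a|=m\le n=|b|$ are those with*
$$D=(\mathbb Z/\tfrac m\ell)\,w\oplus(\mathbb Z/\tfrac n2)\,c,\qquad \alpha c=rc+sw,$$
*where $4\le\ell\le m$, the residue $r$ modulo $n/2$ is odd, $r\equiv-1\pmod{n/\ell}$, and one of the following holds:*

1. *$\ell=m$ and $s=0$;*
2. *$\ell=m/2$ and $s=1$;*
3. *$\ell=4$, $m\ge16$ and $s\in\{1,\,1+m/8\}$.*

*There are no further restrictions on $k$ and $z$. The number of these triples is $E(m,n)$.*

*Proof.* In general $|a|=\ell g$ and $|G:A|=2h$. By (F2), the exponent of $H$ is
$$\max(|a^2|,|b^2|)=\max(|a^2|,|c|).$$
If the triple is exact and $|a|\le|b|$, this exponent is $h$. Then $hc=0$, so $j=0$. Conversely, if $j=0$ and $\ell g\le2h$, the exponent is $h$. Then $|b|\le|G:A|$, so the triple is exact.

The conditions on $e$ other than (8) now say that $r$ is odd and $s$ is a unit modulo $m/\ell$. We have $\alpha^ic=r^ic+s[i]_rw$. By (1), the $c$-coordinate of (8) is equivalent to $r\equiv-1\pmod{n/\ell}$. Given this, the $w$-coordinate is
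$$s\ell/2\equiv2\pmod{m/\ell}.$$
This is automatic if $m/\ell\le2$. Otherwise it is equivalent to case 3.

For each $(\ell,s)$ there are $\ell/4$ choices of $k$, $\min(n/4,\ell/2)$ choices of $r$, and $\min(2,m/\ell)\min(2,n/4)$ choices of $z$. Case 1 contributes $1$ if $m=n=4$, $m^2/8$ if $m=n\ge8$, and $m^2/4$ if $m<n$. Case 2 contributes $m^2/8$ for $m\ge8$. Case 3 contributes $16$. ∎

## 5. The local data and the proof of Theorem A

For $\lambda\in\mathbb F_p^\times$, let $\hat\lambda\in\mathbb Z_p$ be the $(p-1)$st root of unity lifting $\lambda$.

**Proposition 5.1.** *Every $p$-datum occurs exactly once in the following list.*

**(O)** *$\xi=\eta=1$, and $(P,a,b)$ is any cyclic, ordinary or exceptional triple. Here $\lambda=\mu=1$, and $(I,J)$ is respectively $(m,n)$, $(\gcd(m,u),\gcd(n,v))$ or $(2,2)$.*

**(L)** *$\eta=1$, $\lambda\ne1$, and*
$$P=\langle a,z\mid a^N=z^n=1,\ z^a=z^r\rangle,\qquad b=a^kz,\qquad z^\xi=z^{\hat\lambda}.$$
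*The parameters are $\lambda$, powers $N\ge1$ and $n>1$ of $p$, a residue $k$ modulo $N$, and a residue $r$ modulo $n$ with $r^N\equiv1$. Here $(I,J)=(\gcd(k,N),1)$. The triple is exact if and only if $N\mid kn$.*

**(R)** *The data obtained from (L) by interchanging $(a,\xi)$ and $(b,\eta)$.*

**(LR)** *$P=A\times B$ with $A,B\ne1$, where $b^\xi=b^{\hat\lambda}$, $a^\eta=a^{\hat\mu}$ and $\lambda,\mu\ne1$. Here $I=J=1$.*

*Proof.* Type (O) was treated above. Suppose that $\xi\ne1$, so $p$ is odd. We claim that $P=Z\rtimes A$ with $Z=[P,\xi]$ cyclic and $A=C_P(\xi)$. If $P$ is cyclic, then $\xi$ fixes only the identity, so $a=1$ and the claim holds.

Otherwise $\xi$ has eigenvalues $1$ and $\lambda\ne1$ on $P/\Phi(P)$. By coprime action,
$$P/P'=C_{P/P'}(\xi)\times Z/P',\qquad\text{where } Z/P'=[P/P',\xi].$$
Both factors are cyclic, and the first is generated by $a$. By Proposition 3.1, $P'=\langle c\rangle$. Bilinearity of commutators modulo $\langle c^p\rangle$ gives $c^\xi\equiv c^\lambda$. So $\xi$ fixes no nonidentity element of $P'$ or $Z/P'$, and hence none of $Z$. Therefore $P=Z\rtimes A$, $A=C_P(\xi)$ and $Z=[P,\xi]$.

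If $Z$ were noncyclic, then $Z/\Phi(Z)\cong C_p^2$ would be centralised by $a^p$. Then $P$ would have a quotient $C_p^2\rtimes C_p$. This group has order $p^3$ and exponent $p$, so it is not a product of two cyclic groups. This proves the claim.

Write $b=a^kz$ with $z\in Z$. This determines $z$, and determines $k$ modulo $|a|$. Since $P=\langle a,z\rangle$, the element $z$ generates $Z$. If $\eta=1$, we obtain (L) with uniquely determined parameters.

Conversely, in (L) we have $r\equiv1\pmod p$ and $b^j=a^{kj}z^{[j]_{r^k}}$. So $P=AB$ by (1). The criterion for exactness follows from $b^n=a^{kn}$. The values of $I,J$ follow from $\bar P\cong A$.

Finally suppose that $\xi$ and $\eta$ are both nontrivial. Then $B=C_P(\eta)$ is $\xi$-invariant, and $\xi$ acts nontrivially on it. Hence $B=[B,\xi]\le Z$, and so $B=Z$ is normal. By symmetry $A$ is normal. This gives (LR). ∎

**Proof of Theorem A.** Let $(G,a,b)$ be a bicyclic triple. Let $a_p$ and $a_{<p}$ be the components of $a$ at $p$ and at the primes below $p$, and use similar notation for $b$. By (F1), we have Hall subgroups $P_p=\langle a_p\rangle\langle b_p\rangle$, $G_{<p}$ and $G_{\le p}$, each generated by the corresponding components. Supersolubility gives
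$$G_{\le p}=P_p\rtimes G_{<p}.$$

Let $\xi_p,\eta_p$ be the automorphisms of $P_p$ induced by $a_{<p},b_{<p}$. They fix $a_p,b_p$ respectively. They generate a $p'$-group, which acts faithfully on $P_p/\Phi(P_p)$. By supersolubility and Maschke's theorem this action is diagonalisable. So $\xi_p,\eta_p$ commute and have orders dividing $p-1$. We have thus attached a $p$-datum to $G$ for each $p$.

Conversely, take a bicyclic triple $(G_0,a_0,b_0)$ whose order involves only primes below $p$, and a $p$-datum $(P,x,y,\xi,\eta)$. If they arise as $G_{<p}$ and the $p$-datum of some triple, then $a_0\mapsto\xi$, $b_0\mapsto\eta$ defines an action of $G_0$ on $P$. When it does define an action, the only possibility for $G_{\le p}$ is
$$G=P\rtimes G_0,\qquad a=a_0x,\qquad b=b_0y .$$
This is a bicyclic triple. Indeed $A=A_0\times\langle x\rangle$ and $B=\langle y\rangle\times B_0$, so $AB=A_0PB_0=G$. It is exact if and only if both constituent triples are exact.

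An element of $\langle\xi\rangle\cap\langle\eta\rangle$ fixes $x$ and $y$, so $\langle\xi,\eta\rangle=\langle\xi\rangle\times\langle\eta\rangle$. By Proposition 5.1 these factors have orders $\operatorname{ord}\lambda$ and $\operatorname{ord}\mu$. Projecting to them shows that the action exists if and only if
$$\operatorname{ord}\lambda\ \text{ divides }\ |G_0:B_0G_0'|,\qquad \operatorname{ord}\mu\ \text{ divides }\ |G_0:A_0G_0'| .$$
Moreover $G/G'\cong\bar P\times G_0/G_0'$, with factors of coprime orders. Hence
$$|G:BG'|=I\,|G_0:B_0G_0'|,\qquad |G:AG'|=J\,|G_0:A_0G_0'| .$$

By induction, a family of data comes from a triple if and only if, for every $p$,
$$\operatorname{ord}\lambda_p\mid\prod_{q<p}I_q,\qquad \operatorname{ord}\mu_p\mid\prod_{q<p}J_q ,$$
and the triple is then unique. Both orders divide $p-1$, and $I_q,J_q$ are powers of $q$. So these conditions say exactly that $S_q\mid I_q$ and $T_q\mid J_q$ for all $q$. ∎

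## 6. Proof of Theorem B

An exact triple with generator orders $m,n$ has exact $p$-data with generator orders $m_p,n_p$. We have $I_p\mid m_p$ and $J_p\mid n_p$. Also $\lambda_p\ne1$ requires $p\mid n$, and $\mu_p\neq1$ requires $p\mid m$. This gives the range of summation.

Fix the family $(\lambda_p,\mu_p)$. By Theorem A, the data at different primes can now be chosen independently. From here on, write $m,n,S,T$ for the $p$-parts. We show that $W_p$ counts the exact $p$-data with the given $m,n,\lambda,\mu$ that satisfy $S\mid I$ and $T\mid J$.

In type (LR) there is one datum, and it is allowed precisely when $S=T=1$.

In type (L) we need $T=1$. There are $\min(m,n/p)$ choices of $r$. The conditions $S\mid k$ and $m\mid kn$ leave $\min(m/S,n)$ choices of $k$. Type (R) is symmetric.

In type (O) with $\min(m,n)=1$ there is one datum, and it is allowed. So let $m,n>1$. An ordinary triple is specified by residues $u$ modulo $m$ and $v$ modulo $n$, both divisible by $p$.

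Call $u$ *untwisted* if it has a representative divisible by $\mathbf p$. In that case use such a representative and put $u^*=u$. Otherwise call $u$ *twisted* and put $u^*=u+2$. A twisted residue has $p=2$, $m\ge4$ and $u\equiv2\pmod4$. Treat $v$ in the same way.

The ordinary classes are those in which $u,v$ are not both twisted. Since $u(1+u/2)\sim u^*$, conditions (5) become
$$m\mid nu^*,\qquad n\mid mv^*. \tag{12}$$

The untwisted residues $u$ divisible by $S$ form a cyclic group of order $m'$. So $\min(m',n)$ of them satisfy (12). Likewise there are $\min(m,n')$ untwisted choices of $v$. This gives $W^\circ$ and completes the count for odd $p$.

For $p=2$, a twisted $u$ has $I=2$, so it is available precisely when $\delta=1$. In that case $u^*$ ranges over the same set as in the untwisted case. The same applies to $v$ and $\varepsilon$. Hence there are $(1+\delta+\varepsilon)W^\circ$ ordinary data. The exceptional data have $I=J=2$, and contribute $\delta\varepsilon E(m,n)$ by Corollary 4.2. ∎

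## 7. Skew morphisms

Call an exact $p$-datum *faithful* if no nontrivial subgroup of $B$ is both normal in $P$ and $\xi$-invariant.

**Proposition 7.1.** *In an exact triple, $B$ is core-free if and only if, for every prime $p$, either $|b_p|=T_p$ or the $p$-datum is faithful.*

*The faithful exact $p$-data with $|a|=m$ and $|b|=n>1$ are precisely the following.*

1. *Ordinary data of type (O) in which $u^*$ has additive order $n$ modulo $m$, or in which $u$ is twisted and $n=2$.*
2. *Exceptional data with $n<m$ for which the parameters of $(P,b,a)$ in Corollary 4.2 satisfy $\ell=n$ and $r\not\equiv-1\pmod{2m/n}$. There are $n^2/8$ of these.*
3. *Data of type (L) in which $k$ has additive order $n$ modulo $m$.*
4. *Data of type (R) in which $r$ has multiplicative order $n$ modulo $m$.*

*Proof.* The subgroup $B$ is core-free if and only if none of its subgroups of prime order is normal. Let $Y\le B$ have order $p$. Since $G=G_{>p}\rtimes G_{\le p}$, the subgroup $Y$ is normal if and only if it is normal in $G_{\le p}$ and centralises every $P_q$ with $q>p$.

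The first condition says that the $p$-datum is not faithful. The element $b_p$ induces on $P_q$ the $p$-part of $\eta_q$. So the second condition says that $T_p<|b_p|$. As $T_p$ divides $|b_p|$, the first assertion follows.

Now work in a $p$-datum, with $Y=\langle b^{n/p}\rangle$. This subgroup is normal in $P$ if and only if it is central. Cyclic data of type (O) with $n>1$, and data of type (LR), are clearly not faithful.

*Ordinary data.* If $u$ is twisted and $n=2$, then $c\ne1$, so $b$ is not central. In all other cases Proposition 3.1(3) applies to $j=n/p$. The order of $v$ modulo $n$ divides $n/p$. So $Y$ is central if and only if $m\mid(n/p)u^*$. Together with (12), this gives case 1.

*Exceptional data.* A group is never the product of two conjugate proper subgroups, so $|BB^a|<mn$. If $m\le n$, it follows that $B\cap B^a\ne1$. Then $Y^a=Y$, and the datum is not faithful.

If $n<m$, apply Corollary 4.2 to $(P,b,a)$. In the notation for that triple, (3) shows that $Y$ is central if and only if $[n/2]_\alpha c=0$. If $\ell<n$, then (8) and $\alpha^\ell=1$ give
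$$[n/2]_\alpha c=(n/\ell)w=0.$$
If $\ell=n$, then $c$ has order $m/2$ and $\alpha c=rc$. By (1), $Y$ is then central precisely when $2m/n\mid r+1$. This leaves $n/4$ choices of $r$, $n/4$ of $k$, and two of $z$.

*Type (L).* The subgroup $Y$ is generated by $a^{kn/p}z_0$, where $z_0\in\langle z\rangle$ is central of order $p$. If $a^{kn/p}=1$, then $Y$ is normal and $\xi$-invariant. Otherwise it is not $\xi$-invariant, because $\xi$ fixes $a$ and sends $z_0$ to $z_0^\lambda\neq z_0$.

*Type (R).* Here $\xi=1$ and $z^b=z^r$. So $Y$ is central if and only if $r^{n/p}\equiv1\pmod m$. ∎

**Proof of Theorem C.** The classification follows from Theorem A, Proposition 7.1 and the correspondence in Section 1. It remains to count.

If $p\nmid m$, the $p$-datum has $P=B$ and $\mu_p=1$. It is not faithful unless it is trivial, so $|b_p|=T_p$. The condition $T_p\mid J_p$ then excludes type (L), so $\lambda_p=1$. These data are therefore uniquely determined by the family $(\lambda_p,\mu_p)_{p\mid m}$.

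Fix such a family with $S\mid m$, let $p\mid m$, and pass to $p$-parts. We must count the exact $p$-data with $|a|=m$, $S\mid I$ and $T\mid J$ for which either $n=T$, or $n>T$ and the datum is faithful. Let $\phi$ be Euler's function. For powers $x,y$ of $p$, summing over powers $n$ of $p$ gives
$$\sum_{x<n\le y}n\phi(n)=\Delta(x,y).$$

*Type (LR).* Here $T=1<n$ and no datum is faithful. The count is $0$.

*Type (L).* We need $T=1$. For each $1<n\le m/S$ there are $\phi(n)$ choices of $k$ and $n/p$ choices of $r$. The total is $\Delta(1,m/S)/p$.

*Type (R).* We need $S=1$. For $n=T$ we have $k=0$ and $\min(T,m/p)$ choices of $r$. For each $T<n\le m/p$ there are $\phi(n)$ choices of $r$ and $n/T$ choices of $k$. The total is $\min(T,m/p)+\Delta(T,m/p)/T$.

*Type (O), cyclic or ordinary with $u$ untwisted.* For $n=T$ there are $\min(T,m')$ data; when $T=1$ this is the single cyclic datum. For each $T<n\le m'$ there are $\phi(n)$ choices of $u$. Since $n\mid m$, condition (12) does not restrict $v$, which can be any of the $n/\max(p,T)$ multiples of $\max(p,T)$. The total is $X^\circ$.

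This completes the count for odd $p$. For $p=2$ there are two more contributions, both requiring $\delta=1$.

*Ordinary data with $u$ twisted.* Here $n\ge T'$. For $n=T'$ we have $v=0$, and all $\min(T',m/4)$ choices of $u$ count. For each $T'<n\le m/4$ there are $\phi(n)$ choices of $u$ and $n/\max(4,T)$ untwisted choices of $v$. The total is $\min(T',m/4)+\Delta(T',m/4)/\max(4,T)$.

*Exceptional data.* These require $T\le2<n$, so they must be faithful. For each $4\le n\le m/2$ there are $n^2/8=n\phi(n)/4$ of them. The total is $\Delta(2,m/2)/4$.

In every case the local count is $X_p$, which proves the formula.

For the bound, note that $\min(T,y)+\Delta(T,y)\le y^2$ whenever $T,y\ge1$. For odd $p$, this gives $X_p\le m^2/p^2$ for each of the $p-1$ pairs with $\lambda_p=1$. For each of the $p-2$ pairs of type (L) we have $X_p\le m^2/(p+1)$. These bounds do not depend on $S,T$, and their sum is
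$$m^2\Big(\frac{p-1}{p^2}+\frac{p-2}{p+1}\Big)\le m^2 .$$
Similarly $X_2\le m^2/4+m^2/16+m^2/16\le m^2$. Multiplying over the primes proves the bound. ∎
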